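\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of a cylinder theorem]{A short proof of the cylinder
theorem for minimal hypersurfaces with zero Gauss--Kronecker curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hasanis, Savas-Halilaj and Vlachos proved that a complete minimal
hypersurface of $\R^4$ with zero Gauss--Kronecker curvature, nowhere
vanishing second fundamental form and scalar curvature bounded below is a
cylinder. We give a short proof from first principles. Where its rulings
turn, the hypersurface behaves like a cone with a complex vertex. The second
derivative test on one unit ball shows that the distance to this vertex
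cannot be finite. No comparison theorem, Liouville theorem or Omori--Yau
principle is invoked.
\end{abstract}

\maketitle

\section{Introduction}

We reprove the main theorem of Hasanis, Savas-Halilaj and Vlachos
\cite[Theorem 1]{HSV}. Throughout, $M$ is connected. It need not be
orientable.

\begin{theorem}\label{main}
Let $M^3$ be a complete Riemannian manifold with scalar curvature bounded
below. Let $f\colon M^3\to\R^4$ be a minimal isometric immersion with zero
Gauss--Kronecker curvature and nowhere vanishing second fundamental form.
Then $M$ is a Riemannian product $L^2\times\R$ and, up to a rigid motion,
$f=g\times\mathrm{id}_{\R}$, where $g\colon L^2\to\R^3$ is a complete minimal
surface with Gaussian curvature bounded below.
\end{theorem}

\subsection*{Previous work}
Savas-Halilaj \cite{SH} removed the hypothesis on the second fundamental
form. The strongest result I know is due to Dajczer, Kasioumis,
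Savas-Halilaj and Vlachos \cite{DKSV}: a complete minimal submanifold
$M^m$ of $\R^n$ with index of relative nullity at least $m-2$, on which the
Omori--Yau maximum principle holds, is a cylinder over a minimal surface.

The shortest earlier proofs of Theorem \ref{main} that I know are the
original one and the specialization of \cite{DKSV}. Both have two stages.
\begin{enumerate}
\item[(a)] A computation with the connection forms of a moving frame shows
that two connection coefficients $u,v$ are harmonic and that
$\Delta(u^2+v^2)\ge2(u^2+v^2)^2$.
\item[(b)] A Liouville theorem of Cheng--Yau type \cite{CY} gives $u=v=0$.
In \cite{HSV} it is proved using Laplacian comparison, cutoff functions on
balls of radius tending to infinity, and support functions at the cut locus.
In \cite{DKSV} it is quoted as a consequence of the Omori--Yau principle
\cite{O,Y}.
\end{enumerate}

\subsection*{What is new}
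The contribution is the proof in Section \ref{proof}, which simplifies both
stages. On a three-dimensional cone with unit radial field $T$, the distance
$r$ to the vertex $f-rT$ satisfies $|\nabla r|^2=1$ and $\Delta r=2/r$. In
the setting of Theorem \ref{main} there is a moving complex ``vertex''
$F=f-zT$, and $d^2F=0$ leads in a few lines to the same two equations for
$z$. This replaces (a). We then minimize $|z|$ plus a small Euclidean
quadratic over a single unit ball. This replaces (b). The intrinsic distance
is never differentiated, so neither comparison geometry nor the cut locus
appears. The only inputs beyond calculus are the Codazzi equation, the
identity $\Delta f=0$ and the Hopf--Rinow theorem.

Section \ref{zeros} is not needed for Theorem \ref{main}. It shows that the
same argument, with a weight, handles totally geodesic points in any
codimension. These points are described in \cite{DKSV} as the main difficulty
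of that paper.

\subsection*{Credit}
Up to signs, the real and imaginary parts of $1/z$ are the functions $v,u$
of \cite{HSV}, and our equations for $z$ are equivalent to equations found
there for $u,v$. Step 1 below is the known description of the splitting
tensor, as in \cite{DKSV}. Complex radial coordinates are familiar from
shear-free congruences in general relativity. Passing to a reciprocal and
examining near-minimum points are ideas from the Omori--Yau method
\cite{O,Y,CY}; here the required points are constructed directly. No result
of these papers is assumed.

\section{Proof of Theorem \ref{main}}\label{proof}

The shape operator $A$ has eigenvalues $\lambda,-\lambda,0$ with
$\lambda>0$. The scalar curvature $-2\lambda^2$ is bounded, so after
rescaling we may assume $\lambda\le1$. Let $e_1,e_2,T$ be a corresponding
local orthonormal eigenframe. It can be chosen smooth because the eigenvalues
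are simple.

We regard tangent vectors as vectors of $\R^4$ and extend the inner product
complex \emph{bilinearly}. Put $Z=e_1+ie_2$. Then $\ip ZZ=\ip ZT=0$ and
$\ip{\bar Z}Z=2$. The complex tangent vectors orthogonal to $Z$ are the
combinations of $Z$ and $T$.

\subsection*{Step 1: the derivative of $T$}
Let $BX=\nabla_XT$. Since $AT=0$, the Euclidean derivative $dT$ has no
normal part, so $dT=B$. Differentiating $AT=0$ and using the Codazzi equation
gives $AB=-\nabla_TA$. Hence, writing $B=(b_{jk})$ in our frame,
\[
AB=\lambda\begin{pmatrix}
b_{11}&b_{12}&b_{13}\\ -b_{21}&-b_{22}&-b_{23}\\ 0&0&0
\end{pmatrix}
\]
is symmetric and trace-free. Thus $b_{13}=b_{23}=0$, $b_{12}=-b_{21}$ and
$b_{11}=b_{22}$. Also $b_{3k}=0$, since $|T|=1$. With $w=b_{11}+ib_{21}$, we
obtain
\begin{equation}\label{w}
\nabla_TT=0,\qquad \ip{dT}{Z}=w\,\ip{df}{Z}.
\end{equation}
The function $|w|=|\nabla T|/\sqrt2$ does not depend on the frame. So
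\[
\rho=1/|w|\colon M\to(0,\infty]
\]
is globally defined and continuous, and it is smooth where it is finite. We
shall show that $\rho\equiv\infty$.

\subsection*{Step 2: the complex vertex}
Work locally where $w\ne0$, and put $z=1/w$ and $F=f-zT$, a map into $\C^4$.
Then $dF$ is tangent, and by \eqref{w} it is orthogonal to $Z$. Hence
$dF=\sigma Z+\tau T$ for complex $1$-forms $\sigma$ and
$\tau=\ip{df}{T}-dz$. Apply $d$ and pair with $Z$. Since $Z$, $dZ$ and $T$
are orthogonal to $Z$, only one term survives:
\[
0=\tau\wedge\ip{dT}{Z}=w\,\tau\wedge\ip{df}{Z}.
\]
So $\tau$ is a multiple of $\ip{df}{Z}$. In other words, $\nabla z=T+\mu Z$
for some function $\mu$. In particular,
\[
Tz=1,\qquad Zz=0,\qquad \ip{\nabla z}{\nabla z}=1 .
\]
It follows from these identities and \eqref{w} that $\Hess z(T,T)=0$, and
therefore
\[
\Delta z=\Hess z(\bar Z,Z)
=-\ip{\nabla_{\bar Z}Z}{T+\mu Z}
=\ip{Z}{\nabla_{\bar Z}T}=\frac2z .
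\]
Thus any local branch of $\log z$ satisfies
$\Delta\log z=2z^{-2}-z^{-2}=w^2$ and $T\log z=w$. Taking real parts,
\begin{equation}\label{log}
\Delta\log\rho=2(\re w)^2-\rho^{-2},\qquad T\log\rho=\re w .
\end{equation}
Hence $\Delta\log\rho\le2|\nabla\log\rho|^2-\rho^{-2}$, that is,
\begin{equation}\label{key}
1\le 3|\nabla\rho|^2-\rho\,\Delta\rho
\qquad\text{wherever }\rho<\infty .
\end{equation}

\subsection*{Step 3: one unit ball}
Suppose that $m=\inf_M\rho$ is finite. Given $\varepsilon>0$, choose $p$ with
$\rho(p)<m+\varepsilon$. Let $D\subset M$ be the closed intrinsic ball of
radius $1$ about $p$, which is compact by completeness. The smooth function
$h=|f-f(p)|^2$ satisfies $|\nabla h|\le2$ on $D$, and $\Delta h=6$ by
minimality.

If $x$ is at distance $1$ from $p$, then $h(x)\ge1/4$. Indeed, the image
$c\colon[0,1]\to\R^4$ of a unit speed geodesic from $p$ to $x$ has
$|c''|\le\lambda\le1$. By Taylor's formula, $c(1)-c(0)$ is therefore within
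$1/2$ of the unit vector $c'(0)$.

So $\rho+4\varepsilon h$ is less than $m+\varepsilon$ at $p$, and at least
$m+\varepsilon$ at distance $1$ from $p$. Its minimum over $D$ is thus
attained at an interior point $q$, where $\rho$ is finite. The first and
second derivative tests give
\begin{equation}\label{test}
\rho(q)<m+\varepsilon,\qquad
|\nabla\rho(q)|\le8\varepsilon,\qquad
\Delta\rho(q)\ge-24\varepsilon .
\end{equation}
Now \eqref{key} yields
$1\le192\varepsilon^2+24\varepsilon(m+\varepsilon)$, which is false for small
$\varepsilon$. Hence $\rho\equiv\infty$, that is, $dT=0$.

\subsection*{Step 4: splitting}
The line $\ker A\subset\R^4$ is now locally constant, hence constant. So a
fixed unit vector $E\in\R^4$ is everywhere tangent to $M$. Its flow $\Phi_t$
on $M$ is complete and satisfies $f(\Phi_tx)=f(x)+tE$. The function $\ip fE$
has unit gradient, so its zero set $L$ is a smooth surface, closed in $M$.
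Each flow line crosses $L$ exactly once, orthogonally. Thus
$(x,t)\mapsto\Phi_tx$ is a diffeomorphism $L\times\R\to M$ under which $f$
becomes $g\times\mathrm{id}_\R$, where $g=f|_L\colon L\to E^\perp$. In
particular it is an isometry. The surface $g$ is complete and has principal
curvatures $\pm\lambda$. It is therefore minimal, with Gaussian curvature
$-\lambda^2\ge-1$. \qed

\section{Complement: totally geodesic points}\label{zeros}

The next statement is due to \cite{SH} for $n=4$, where it is Theorem
\ref{main} without the nonvanishing hypothesis, and to \cite{DKSV} in
general. The proof in \cite{DKSV} extends the rulings across the totally
geodesic set. It uses the structure theory of real analytic sets, the
Cauchy--Kowalevski theorem and a removable singularity theorem for harmonic
maps. We avoid that set instead.

\begin{theorem}\label{general}
Let $M^3$ be complete with scalar curvature bounded below. Let
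$f\colon M^3\to\R^n$ be a minimal isometric immersion whose second
fundamental form $\alpha$ has nonzero kernel at every point. Then $f$ is a
cylinder over a complete minimal surface in $\R^{n-1}$.
\end{theorem}

Here we use two classical facts about minimal submanifolds of $\R^n$. They
are real analytic, and $S=|\alpha|$ satisfies Simons' inequality \cite{Si}
\begin{equation}\label{simons}
\tfrac12\Delta S^2\ge|\nabla\alpha|^2-2S^4 .
\end{equation}

\begin{proof}
The scalar curvature is $-S^2$, so we may assume $S\le1$. We may also assume
that $U=\{S>0\}$ is nonempty, as otherwise $f$ is totally geodesic. On $U$
the kernel of $\alpha$ is a line, by minimality. Let $T$ be a local unit
field spanning it, and let $B=\nabla T$. The Codazzi equation gives
\begin{equation}\label{cod}
(\nabla_T\alpha)(X,Y)=-\alpha(BX,Y).
\end{equation}
So $AB$ is symmetric and trace-free for every shape operator $A$. Choosing
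locally a nonzero one, we see that Steps 1 and 2 hold unchanged on $U$. In
particular, $B$ kills $T$ and acts on $T^\perp\cong\C$ as multiplication by
$w$. We claim that on $U$
\begin{equation}\label{three}
T\log S=-\re w,\qquad
S|w|^j\le|\nabla^j\alpha|\quad(j\ge1),\qquad
\Delta\log S\ge-2 .
\end{equation}

For the first claim, take the inner product of \eqref{cod} with $\alpha$. The
skew part of $B$ contributes nothing.

For the second, the Gauss equation gives $R(T,X)T=0$, which says that
$\nabla_TB=-B^2$. By induction from \eqref{cod},
\[
(\nabla_T)^j\alpha=(-1)^j\,j!\;\alpha(B^j\,\cdot\,,\cdot\,).
\]
The right side has norm $j!\,S|w|^j$. The left side has norm at most
$|\nabla^j\alpha|$, because $\nabla_TT=0$.

For the third, put $e_3=T$. The components $\alpha_{ijk}$ of $\nabla\alpha$
are symmetric and trace-free, and $\alpha_{33k}=0$. Hence we may write
$P=\alpha_{111}=-\alpha_{122}$ and $Q=\alpha_{112}=-\alpha_{222}$, and then
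\[
S\,e_1S=2\ip{\alpha_{11}}P+2\ip{\alpha_{12}}Q,\qquad
S\,e_2S=2\ip{\alpha_{11}}Q-2\ip{\alpha_{12}}P .
\]
The vectors $(P,Q)$ and $(Q,-P)$ are orthogonal and of equal length, and
$|\alpha_{11}|^2+|\alpha_{12}|^2=S^2/2$. Bessel's inequality gives
\[
2(e_1S)^2+2(e_2S)^2\le4|P|^2+4|Q|^2=\sum_{i,j,k\le2}|\alpha_{ijk}|^2 .
\]
The other terms of $|\nabla\alpha|^2$ add up to
$3|\nabla_T\alpha|^2\ge3(TS)^2$. Thus $|\nabla\alpha|^2\ge2|\nabla S|^2$.
Since $\frac12\Delta S^2=S^2\Delta\log S+2|\nabla S|^2$, the third claim
follows from \eqref{simons}.

Now suppose that $w(x_0)\ne0$ for some $x_0\in U$. For $\delta>0$, put
$\varphi=\rho S^{-\delta}$ on $U$ and $\varphi=\infty$ elsewhere. Taking
$j>1/\delta$ in \eqref{three}, we see that
\[
1/\varphi=|w|S^\delta\le|\nabla^j\alpha|^{1/j}S^{\delta-1/j}
\]
tends to $0$ at every boundary point of $U$. So
$\varphi\colon M\to(0,\infty]$ is continuous, and smooth where finite. Where
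it is finite, \eqref{log} and \eqref{three} give
$T\log\varphi=(1+\delta)\re w$ and, since $\varphi\ge\rho$,
\[
\Delta\log\varphi\le2|\nabla\log\varphi|^2-\varphi^{-2}+2\delta .
\]
Equivalently,
$1\le3|\nabla\varphi|^2-\varphi\,\Delta\varphi+2\delta\varphi^2$.

The derivation of \eqref{test} applies to $\varphi$ in place of $\rho$, now
with $|c''|\le S\le1$. Letting $\varepsilon\to0$, we get
\[
1\le2\delta\,(\inf\varphi)^2\le2\delta\,\rho(x_0)^2S(x_0)^{-2\delta}.
\]
This is false for small $\delta$. Hence $dT=0$ on $U$, and some fixed unit
vector $E$ is tangent to $M$ on a nonempty open set. By analyticity $E$ is
tangent everywhere. The flow argument of Step 4 gives
$f=g\times\mathrm{id}_\R$, and $g$ is complete and minimal because $f$ is.
\end{proof}

\end{document}
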